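# Positive subsystems without ergodic theorems: a short proof of the Morris–Shmerkin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris and Shmerkin proved that the affinity dimension of an irreducible planar affine system containing a hyperbolic matrix is approximated by Lyapunov dimensions of Bernoulli measures on positive subsystems. These subsystems inherit strong irreducibility, and they are strongly separated under the strong open set condition. We prove the full theorem using only 2×2 linear algebra and the definitions of entropy and Lyapunov exponents. The proof approximates every invariant measure, and it loses only $O(1/n)$ in dimension when words of length $n$ are used.

## 1. Introduction

### Definitions

Let $I=\{1,\dots,M\}$ and let $A=(A_i)_{i\in I}$ be a tuple in $GL_2(\mathbb R)$. For a word $w=i_1\cdots i_m$ write $|w|=m$ and $A_w=A_{i_1}\cdots A_{i_m}$. The empty word $\varnothing$ gives the identity. A word *contains* $z$ if $z$ occurs in it as a block of consecutive letters.

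The tuple is *irreducible* if it preserves no line through the origin, and *strongly irreducible* if it preserves no nonempty finite union of such lines. A matrix is *hyperbolic* if it has real eigenvalues of different moduli, and *positive* if all its entries are strictly positive.

Let $\alpha_1=\|\cdot\|\ge\alpha_2$ be the singular values. The singular value function $\varphi^t$ equals $\alpha_1^t$ for $0\le t\le1$, equals $\alpha_1\alpha_2^{t-1}$ for $1\le t\le2$, and equals $(\alpha_1\alpha_2)^{t/2}$ for $t\ge2$. It is submultiplicative.

Write $H(q)=-\sum_w q_w\log q_w$ for the entropy of a probability vector. For a shift-invariant probability measure $\mu$ on $I^{\mathbb N}$, put
$$
h(\mu)=\lim_{m\to\infty}\frac1m H\big((\mu[w])_{w\in I^m}\big),\qquad
\lambda_j(\mu)=\lim_{m\to\infty}\frac1m\sum_{w\in I^m}\mu[w]\log\alpha_j(A_w).
$$
Define $\Lambda^t(\mu)$ in the same way as $\lambda_j(\mu)$, with $\varphi^t$ in place of $\alpha_j$. By subadditivity, the limits defining $h$ and $\Lambda^t$ are infima.

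Suppose that $\|A_i\|<1$ for all $i$.

- The *affinity dimension* $s=\dim_{\rm AFF}A$ is the zero of $t\mapsto\lim_m\frac1m\log\sum_{w\in I^m}\varphi^t(A_w)$.
- The *Lyapunov dimension* $\dim_{\rm LY}\mu$ is the zero of $t\mapsto h(\mu)+\Lambda^t(\mu)$.
- A *Käenmäki measure* is an invariant $\mu$ with $h(\mu)+\Lambda^s(\mu)=0$. One always exists [6]. It is unique when $A$ is irreducible [7], but we do not use this.

For a measure on $\Gamma^{\mathbb N}$ with $\Gamma\subset I^n$, all these quantities refer to the alphabet $\Gamma$ and the tuple $(A_\gamma)_{\gamma\in\Gamma}$.

Let $T_ix=A_ix+\tau_i$, with attractor $E$. The *strong separation condition* says that the sets $T_iE$ are pairwise disjoint. The *strong open set condition* says that there is a bounded open set $U$ meeting $E$ such that the $T_iU$ are pairwise disjoint subsets of $U$.

**Theorem 1** (Morris–Shmerkin [10, Theorem 1.1]). *Let $A$ be an irreducible tuple of contractions in $GL_2(\mathbb R)$, one of which is hyperbolic, with $\dim_{\rm AFF}A\in(0,2)$. For every $\varepsilon>0$ there are $n\ge1$, a set $\Gamma\subset I^n$ and a fully supported Bernoulli measure $\nu$ on $\Gamma^{\mathbb N}$ with the following properties.*

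*(i) $\dim_{\rm LY}\nu\ge\dim_{\rm AFF}A-\varepsilon$. Moreover $h(\nu)/n$, $\lambda_1(\nu)/n$ and $\lambda_2(\nu)/n$ are within $\varepsilon$ of the entropy and Lyapunov exponents of the Käenmäki measure.*

*(ii) The matrices $A_\gamma$, $\gamma\in\Gamma$, strictly preserve a cone. Equivalently, they are all positive in some common basis.*

*(iii) If $A$ is strongly irreducible, then so is $(A_\gamma)_{\gamma\in\Gamma}$.*

*If $(T_i)_{i\in I}$ satisfies the strong open set condition, then $\Gamma$ can be chosen so that, in addition, $(T_\gamma)_{\gamma\in\Gamma}$ satisfies the strong separation condition.*

This theorem is the step from self-affine measures to self-affine sets in the work of Bárány, Hochman and Rapaport [2].

### Previous work

The proof in [10] has three stages.

1. The Käenmäki measure is shown to have full support and distinct exponents. This uses its Gibbs property, Furstenberg's theorem, and a separate argument for tuples that are not strongly irreducible.
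2. Following Feng and Shmerkin [5], a subsystem is extracted using recurrence and the theorems of Oseledets, Birkhoff, Kingman and Shannon–McMillan–Breiman.
3. The subsystem is rebuilt three times, to correct signs, to obtain strong irreducibility, and to obtain separation. Irreducibility must then be proved again.

Morris and Sert [9] extended the dimension statement to $\mathbb R^d$, using reductive groups, Schottky semigroups and thermodynamic formalism.

The closest argument to ours is that of Bárány, Jordan, Käenmäki and Rams [3, §§4–5]. They obtain dominated subsystems by attaching prefixes and suffixes of bounded length to arbitrary words. Their construction assumes strong irreducibility, proceeds by a case analysis on the projective line, and gives an invariant union of projective intervals rather than a single cone. Their Bernoulli measures then come from thermodynamic formalism for dominated systems. Mohammadpour [8] gave a version of the construction for typical tuples in higher dimensions.

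### What is new

We take the subsystem to be *all* positive words of a given length that contain a given word, and we never modify it. Theorem 1 then follows from a statement about arbitrary probability vectors, with bounded errors.

**Theorem 2.** *Let $A$ be an irreducible tuple in $GL_2(\mathbb R)$ such that some product $A_w$ is hyperbolic, and let $z$ be any word. There are a basis of $\mathbb R^2$ and integers $K,L\ge1$ such that, for every multiple $n>K$ of $L$, the set*
$$
\Gamma_n=\{\gamma\in I^n:\ \gamma\text{ contains }z\text{ and }A_\gamma\text{ is positive in this basis}\}
$$
*has the following properties.*

*(a) For every probability vector $q$ on $I^{n-K}$ there is a fully supported Bernoulli measure $\nu$ on $\Gamma_n^{\mathbb N}$ with*
$$
h(\nu)=H(q)+O(1),\qquad \lambda_j(\nu)=\sum_w q_w\log\alpha_j(A_w)+O(1)\quad(j=1,2).
$$
*The implied constants depend only on $A$ and $z$.*

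*(b) If $A$ is strongly irreducible, then so is $(A_\gamma)_{\gamma\in\Gamma_n}$.*

The proof uses no ergodic theorem, no Gibbs property and no gap between Lyapunov exponents. It treats all irreducible tuples together, and the only theorem it quotes is Perron's theorem for 2×2 matrices.

Some ingredients are borrowed. Correcting a product by factors from a fixed finite set goes back to Abels, Margulis and Soifer [1], and is the method of [3]. The use of irreducibility in Lemma 3 follows Feng's proof of quasi-multiplicativity [4]. The choice of $z$ in Section 4 comes from [10, Lemma 5.2]. Everything we need from these ideas is proved below.

## 2. Making every word positive

Assume the hypotheses of Theorem 2. The square of a hyperbolic product has eigenvalues $a>b>0$, so it is conjugate to the positive matrix
$$
\frac12\begin{pmatrix}a+b&a-b\\a-b&a+b\end{pmatrix}.
$$
We may therefore fix a basis in which some product $A_{g_0}$ is positive, and work in that basis. This changes each $\log\alpha_j(A_w)$ by $O(1)$ and does not change Lyapunov exponents.

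Call a matrix $X$ *signed* if $X$ or $-X$ is positive. Call a word positive or signed if its matrix is. Let $\beta(X)$ be the smallest modulus of an entry of $X$, so that $\beta(X)\le\|X\|$. A product of signed matrices is signed, the signs multiply, and there is no cancellation. Thus
$$
\beta(XY)\ge\beta(X)\beta(Y)\qquad\text{for signed }X,Y. \tag{1}
$$

Perron's theorem says that a positive matrix $G$ is hyperbolic, and that $\rho^{-k}G^k\to ef^{\top}$ for some $\rho>0$ and some vectors $e,f$ with positive entries. The eigenlines of $G$ are $\mathbb Re$ and $f^\perp$. It follows that
$$
\rho^{-2k}\,G^kXG^k\longrightarrow (f^{\top}Xe)\,ef^{\top}\qquad\text{uniformly for bounded }X. \tag{2}
$$
The limit is signed whenever the scalar $f^\top Xe$ is nonzero.

**Lemma 3.** *There is $c>0$ such that every word $w$ is contained in a signed word $w'$ with $|w'|=|w|+O(1)$ and $\beta(A_{w'})\ge c\|A_w\|$.*

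*Proof.* Take $G=A_{g_0}$, with $\rho,e,f$ as above. The tuple $A$ is irreducible, and so is its transpose, by taking orthogonal complements. Hence there are letters $i,j$ such that $\{f,A_i^\top f\}$ and $\{e,A_je\}$ are bases. Therefore
$$
X\longmapsto\max\big\{|f^\top A_uXA_ve| :\ u\in\{\varnothing,i\},\ v\in\{\varnothing,j\}\big\}
$$
is a norm on the 2×2 matrices. In particular it is at least $\delta\|X\|$ for some $\delta>0$.

Put $\eta=\frac12\delta\beta(ef^\top)$. By (2), we can fix $k\ge1$ such that, for all four pairs $(u,v)$ and all $X$ of norm one, the matrices
$$
\rho^{-2k}G^kA_uXA_vG^k\qquad\text{and}\qquad(f^\top A_uXA_ve)\,ef^\top
$$
differ by at most $\eta$ in each entry.

Now take $X=A_w/\|A_w\|$ and a pair $(u,v)$ attaining the maximum. The second matrix is signed with $\beta\ge2\eta$, so the first is signed with $\beta\ge\eta$. Thus $w'=g_0^k\,u\,w\,v\,g_0^k$ works, with $c=\eta\rho^{2k}$. ∎

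Apply the lemma to $z$ and put $g=z'z'$. The word $g$ is positive, contains $z$, and has even length $\ell>0$. The next lemma corrects the sign, equalises the lengths and inserts $z$, all in one step.

**Lemma 4.** *There are an integer $K\ge1$ and $c'>0$ such that, if $n>K$ is a multiple of $\ell$, then every $w\in I^{n-K}$ is contained in a word $\hat w\in\Gamma_n$ with $\beta(A_{\hat w})\ge c'\|A_w\|$.*

*Proof.* The *type* of a signed word is its sign together with its length modulo $\ell$. Fix one representative of each of the at most $2\ell$ types that occur.

Given any word $w$, let $r$ be the representative of the type of $w'$. Then $w'r^{\ell-1}$ is a concatenation of $\ell$ words of the same type. So its length is divisible by $\ell$, and it is positive because $\ell$ is even. Its length is less than $|w|+K$ for some integer $K$ independent of $w$.

If $n=|w|+K$ is a multiple of $\ell$, then
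$$
\hat w=w'\,r^{\ell-1}g^{k}
$$
has length $n$ for some $1\le k\le K$. This word is positive and contains $z$. By (1),
$$
\beta(A_{\hat w})\ge c\,\beta(A_r)^{\ell-1}\beta(A_g)^k\,\|A_w\|,
$$
and there are only finitely many possibilities for $r$ and $k$. ∎

## 3. Proof of Theorem 2

Take $K$ from Lemma 4. We prove (a) for every multiple $n>K$ of $\ell$. If $A$ is not strongly irreducible, we take $L=\ell$. Otherwise $L$ is a multiple of $\ell$ chosen in the proof of (b).

**Proof of (a).** Let $\nu$ be the Bernoulli measure given by a probability vector $p$ on $\Gamma_n$. The determinant is multiplicative, the norm is submultiplicative, and $\beta\le\|\cdot\|$ is supermultiplicative by (1). The definitions therefore give
$$
\begin{gathered}
h(\nu)=H(p),\qquad \lambda_1(\nu)+\lambda_2(\nu)=\sum_\gamma p_\gamma\log|\det A_\gamma|,\\
\sum_\gamma p_\gamma\log\beta(A_\gamma)\ \le\ \lambda_1(\nu)\ \le\ \sum_\gamma p_\gamma\log\|A_\gamma\|.
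\end{gathered}\tag{3}
$$

Let $p$ be the image of $q$ under $w\mapsto\hat w$. A word of length $n$ contains at most $K+1$ words of length $n-K$, so this map is at most $(K+1)$-to-one. Hence
$$
H(q)-\log(K+1)\le H(p)\le H(q).
$$
Since $\hat w$ is $w$ with $K$ letters attached at its ends, Lemma 4 gives
$$
\log\|A_w\|-O(1)\le\log\beta(A_{\hat w})\le\log\|A_{\hat w}\|\le\log\|A_w\|+O(1),
$$
and also $\log|\det A_{\hat w}|=\log|\det A_w|+O(1)$. Substituting into (3) gives the required estimates for $h$, $\lambda_1$ and $\lambda_1+\lambda_2$. The estimate for $\lambda_2$ follows, because $\alpha_1\alpha_2=|\det|$.

Finally, $H(p)$ and the three sums in (3) are continuous in $p$. We can therefore replace $p$ by a strictly positive probability vector on $\Gamma_n$, changing each of them by at most $1$. Then $\nu$ is fully supported and the estimates still hold.

**Proof of (b).** Now use (2) with $G=A_g$, whose eigenlines we denote by $V=\mathbb Re$ and $W=f^\perp$. As $x$ and $y$ range over all words, the sets of lines $\{A_xV\}$ and $\{A_y^{-1}W\}$ are infinite. Indeed, if either were finite, every $A_i$ would permute it. So we can choose $x,y$ with
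$$
A_xV\notin\{V,W\},\qquad A_y^{-1}W\notin\{V,W\}.
$$
In particular $A_xV\ne W$ and $A_yV\ne W$, which means that $f^\top A_xe\neq0$ and $f^\top A_ye\ne0$. By (2), for some $k\ge1$ the words
$$
g_1=g^kxg^k,\qquad g_2=g^kyg^k
$$
are signed, so their matrices are hyperbolic.

The matrix $G$ fixes $V$ and $W$, while $A_x$ moves $V$ and $A_y$ moves $W$. Hence $A_{g_1}$ moves $V$ and $A_{g_2}$ moves $W$. Thus $A_g,A_{g_1},A_{g_2}$ have no common eigenline.

Put $L=\ell\,|g_1|\,|g_2|$. If $L$ divides $n$, then $\Gamma_n$ contains a power of $g$ and even powers of $g_1$ and $g_2$. These give three hyperbolic matrices with no common eigenline. A finite set of lines preserved by a hyperbolic matrix consists of eigenlines, since every other line has an infinite orbit. Hence $(A_\gamma)_{\gamma\in\Gamma_n}$ is strongly irreducible. ∎

## 4. Proof of Theorem 1

**Choice of $z$.** Suppose the strong open set condition holds with open set $U$. Each $T_i$ maps the compact set $\overline U$ into itself, so $E\subset\overline U$. A point of $E\cap U$ therefore lies in sets $T_z\overline U$ with $|z|$ arbitrarily large, and the diameters of these sets tend to zero. Fix $z$ with $T_z\overline U\subset U$. If the condition is not assumed, take $z=\varnothing$.

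Let $\mu$ be the Käenmäki measure. Apply Theorem 2 with this $z$, with $n$ a large multiple of $L$, and with $q_w=\mu[w]$ for $w\in I^{n-K}$. This gives $\Gamma=\Gamma_n$ and $\nu$. Property (ii) holds by the definition of $\Gamma_n$, and (iii) is Theorem 2(b).

**Entropy and exponents.** Divide the estimates of Theorem 2(a) by $n$. By the definitions of $h(\mu)$ and $\lambda_j(\mu)$,
$$
h(\nu)/n\to h(\mu),\qquad \lambda_j(\nu)/n\to\lambda_j(\mu)\qquad(n\to\infty). \tag{4}
$$

**Dimension.** Let $s=\dim_{\rm AFF}A$. The function $\log\varphi^s$ is a fixed linear combination of $\log\alpha_1$ and $\log\alpha_2$. So Theorem 2(a) and subadditivity give a constant $C\ge0$, independent of $n$, with
$$
\begin{aligned}
h(\nu)+\Lambda^s(\nu)&\ge H(q)+\sum_wq_w\log\varphi^s(A_w)-C\\
&\ge(n-K)\big(h(\mu)+\Lambda^s(\mu)\big)-C=-C.
\end{aligned}\tag{5}
$$
The function $t\mapsto h(\nu)+\Lambda^t(\nu)$ is continuous and piecewise linear. Its slopes are at most $\lambda_1(\nu)\le-\kappa n$, where $\kappa=-\log\max_i\|A_i\|>0$ is computed in the original norm. Hence its zero satisfies
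$$
\dim_{\rm LY}\nu\ \ge\ s-\frac{C}{\kappa n}.
$$
Together with (4), this proves (i) for large $n$.

**Separation.** Assume the strong open set condition. Every $\gamma\in\Gamma$ has the form $uzv$, so
$$
T_\gamma\overline U\subset T_uT_z\overline U\subset T_uU\subset U.
$$
The attractor $E_\Gamma$ of the subsystem lies in $E\subset\overline U$, and therefore $E_\Gamma=\bigcup_\gamma T_\gamma E_\Gamma\subset U$.

Two distinct words of $\Gamma$ have the same length, so they begin with $wi$ and $wj$ for some word $w$ and letters $i\ne j$. They map $E_\Gamma$ into the disjoint sets $T_wT_iU$ and $T_wT_jU$. This is the strong separation condition. ∎

## 5. Complements

The proof of Theorem 1 is complete. The following remarks record what else it gives and reconcile it with other formulations.

**Weaker hypotheses.** We did not use $\dim_{\rm AFF}A<2$, and a hyperbolic product serves as well as a hyperbolic generator. The proof of (4) applies to every invariant measure $\mu$, with the same sets $\Gamma_n$. The measure need not be ergodic or fully supported, and its exponents may be equal.

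**The dimension bound does not need the Käenmäki measure.** Take $q_w$ proportional to $\varphi^s(A_w)$. Then
$$
H(q)+\sum_wq_w\log\varphi^s(A_w)=\log\sum_w\varphi^s(A_w)\ge0,
$$
by submultiplicativity and the definition of $s$. This can replace the second line of (5).

**Order of multiplication.** In [10] the matrix of the word $i_1\cdots i_m$ is $A_{i_m}\cdots A_{i_1}$. Theorem 2 in that convention follows by applying ours to the transposed tuple. Transposition preserves singular values, hyperbolicity, irreducibility, strong irreducibility, and positivity in some common basis. Section 4 is unchanged, except that $z$ is reversed if the maps $T_i$ are also composed in reverse order.

**Uniform weights.** Theorem 1 is sometimes quoted with $\nu$ uniform, as in [9]. To obtain this form, choose $p$ rational in the last step of the proof of Theorem 2(a). We may assume $\#\Gamma\ge2$. For $k$ a multiple of the denominators of $p$, let $\Delta_k\subset I^{nk}$ consist of

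- the concatenations of $k$ words of $\Gamma$ in which each $\gamma$ is used exactly $kp_\gamma$ times, and
- the words $\gamma^k$ for $\gamma\in\Gamma$.

All these words are positive and contain $z$, which gives (ii) and separation. The words $\gamma^k$ give (iii), since $A_\gamma^k$ is hyperbolic with the same eigenlines as $A_\gamma$.

By Stirling's formula, $\log\#\Delta_k=kH(p)+o(k)$. So the words $\gamma^k$ form a vanishing proportion of $\Delta_k$, and on them $\log\beta$, $\log\|\cdot\|$ and $\log|\det|$ are $O(k)$. Apply (3) to the uniform Bernoulli measure $\nu_k$ on $\Delta_k^{\mathbb N}$, and use the multiplicativity properties of $\beta$, the norm and the determinant once more. This shows that $h(\nu_k)/k$ and $\lambda_j(\nu_k)/k$ satisfy the relations (3) for $p$, up to $o(1)$. These relations are all that was used to prove (i), so (i) holds for $\nu_k$ when $n$ and then $k$ are large.
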